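# The character table does not determine monomiality

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a finite group and $\chi$ an irreducible complex character of $G$. One calls $\chi$ *monomial* if it is induced from a linear character of a subgroup, and *primitive* if it is not induced from any proper subgroup. An *M-group* is a group all of whose irreducible characters are monomial. The notion comes from number theory: if a Galois group is an M-group, then all of its irreducible Artin $L$-functions are Hecke $L$-functions.

Several of Brauer's problems [Br] ask how much of the structure of a group can be recovered from its character table. Say that two groups have *the same character table and power maps* if there are bijections between their conjugacy classes and between their irreducible characters such that character values are preserved and the first bijection commutes with $g\mapsto g^k$ for every integer $k$. Does this information decide whether a group is an M-group? The answer is no.

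**Theorem A.** *Let $p$ be an odd prime and $n\ge1$. There are solvable groups $G^+$ and $G^-$ of order $8^np^{4n+1}$ with the following properties.*

(a) *They have the same character table and power maps, the same Brauer character table in every characteristic, and isomorphic rational group algebras.*

(b) *$G^+$ is an M-group.*

(c) *$G^-$ has a faithful primitive character of degree $p^{2n}$. In particular it is not an M-group.*

For $p=3$ and $n=1$ the groups have order $1944$. Both are then central extensions
$$1\to \mathbb Z/3\to G^{\pm}\to \mathbb F_3^4\rtimes Q_8\to 1$$
of the same group. The theorem also shows that the table does not decide whether a single character of a solvable group is monomial, or whether it is primitive. Since the two groups share their central quotient, there is an arithmetic consequence.

**Corollary B.** *Let $F$ be a number field, $p$ an odd prime and $n\geq1$. There are irreducible Artin representations $\rho^+,\rho^-$ of $\mathrm{Gal}(\overline F/F)$, of dimension $p^{2n}$ and with solvable image, such that $\rho^+$ is monomial, $\rho^-$ is primitive, and $\rho^+(\sigma)$ and $\rho^-(\sigma)$ are conjugate in $\mathrm{PGL}(p^{2n},\mathbb C)$ for every $\sigma$.*

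Supersolvable groups are M-groups, and M-groups are solvable by Taketa's theorem (see [Is2], chapters 5 and 6). The table determines the lattice of normal subgroups with their orders, so it detects both supersolvability and solvability. Theorem A says that it does not detect the class in between. Parks [Pa] characterized M-groups in purely group-theoretic terms, but his criterion involves arbitrary subgroups.

The first non-isomorphic groups with the same table and power maps were found by Dade [Da1]. They are $p$-groups, so both are monomial. Mattarei [Ma] showed that the table does not determine the derived length. I know of no earlier pair in which exactly one group is an M-group. Projective representations which are conjugate element by element without being equivalent were studied by Blasius [Bl], Larsen [Lar] and Lapid [Lap], in connection with multiplicities for $\mathrm{SL}(n)$. The use of finite Heisenberg groups for that purpose is due to Blasius.

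Our groups are built from a group $S$ of order prime to $p$, an $\mathbb F_pS$-module $V$, and an $S$-invariant symplectic form $\omega$ on $V$. (A *symplectic* form is alternating and non-degenerate.) Write $G(\omega)$ for the semidirect product of the Heisenberg group of $(V,\omega)$ with $S$. We keep the module fixed and vary the form. For many $S$ this changes nothing.

**Proposition C.** *If $S$ is abelian or has odd order, then any two invariant symplectic forms $\omega,\omega'$ on $V$ differ by an $S$-automorphism of $V$. Hence $G(\omega)\simeq G(\omega')$.*

In particular, the construction gives no example of odd order, and I do not know whether one exists. For general $S$ the groups may differ, but their characters cannot.

**Theorem D.** *For any $S$ of order prime to $p$ and any two invariant symplectic forms $\omega,\omega'$ on $V$, the groups $G(\omega)$ and $G(\omega')$ have*

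(a) *the same character table and power maps;*

(b) *the same Brauer character table in every characteristic;*

(c) *isomorphic rational group algebras.*

The ingredients are classical. The characters of $G(\omega)$ are those of the Weil representation, treated by Isaacs [Is1], Howe [Ho] and Gérardin [Ge]. The link between monomiality and isotropic submodules is central to the work of Dade [Da2]. Loukaki [Lo] proved that, in the setting of groups of odd order, cyclic subgroups detect whether a symplectic module has a Lagrangian submodule. Our examples exploit the failure of this for the quaternion group.

Section 1 describes the characters of $G(\omega)$, and section 2 gives criteria for monomiality and primitivity. In section 3 we deduce Theorem A from Theorem D by tensoring a symplectic plane with each of the two quadratic planes over $\mathbb F_p$. Proposition C is proved in section 4. Applied to the cyclic subgroups of $S$, it yields Theorem D in section 5. Section 6 proves Corollary B.

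## 1. Preliminaries on Heisenberg groups

Throughout, $p$ is an odd prime, $S$ is a finite group of order prime to $p$, and $V$ is a finite $\mathbb F_pS$-module with an invariant symplectic form $\omega$. Write $|V|=d^2$.

The *Heisenberg group* $E=E(\omega)$ is the set $V\times\mathbb F_p$ with the product
$$(v,a)(w,b)=\bigl(v+w,\ a+b+\tfrac12\omega(v,w)\bigr).$$
One has
$$(v,a)^k=(kv,ka),\qquad (w,b)(v,a)(w,b)^{-1}=(v,\ a+\omega(w,v)).\tag{1.1}$$
The group $S$ acts on $E$ by $s(v,a)=(sv,a)$, and we put
$$G=G(\omega)=E\rtimes S.$$
The subgroup $Z=\{0\}\times\mathbb F_p$ is central in $G$. The quotient $\overline G=G/Z=V\rtimes S$ does not depend on $\omega$.

Let $\psi$ be a non-trivial character of $Z=\mathbb F_p$. By the finite Stone–von Neumann theorem, $E$ has exactly one irreducible character $\theta_\psi$ over $\psi$. It is faithful of degree $d$. For any Lagrangian subspace $L$ of $V$, it is induced from the linear character $(v,a)\mapsto\psi(a)$ of $L\times\mathbb F_p$.

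**Lemma 1.2.** *There is a unique extension $\Theta_\psi$ of $\theta_\psi$ to $G$ whose determinant is trivial on $S$.*

*Proof.* By its uniqueness, $\theta_\psi$ is $S$-invariant. The intertwining operators form a projective representation of $S$ of degree $d$. Its class in $H^2(S,\mathbb C^\times)$ is killed by $|S|$, and also by $d$, as one sees by taking determinants. These numbers are coprime, so the class is trivial and $\theta_\psi$ extends.

The extensions are permuted simply transitively by the linear characters $\mu$ of $S$, and twisting by $\mu$ multiplies the determinant by $\mu^d$. The map $\mu\mapsto\mu^d$ is bijective, so exactly one extension has trivial determinant on $S$. ∎

By Gallagher's theorem ([Is2], Corollary 6.17), the irreducible characters of $G$ over $\theta_\psi$ are the products $\Theta_\psi\beta$ with $\beta\in\mathrm{Irr}(S)$, and these are distinct. Hence
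$$\mathrm{Irr}(G)=\mathrm{Irr}(\overline G)\ \sqcup\ \{\Theta_\psi\beta:\ \psi\ne1,\ \beta\in\mathrm{Irr}(S)\}.\tag{1.3}$$

## 2. Isotropic submodules and induction

We use the fact that a group having an abelian normal subgroup with supersolvable quotient is an M-group ([Is2], Theorems 6.22 and 6.23).

**Lemma 2.1.** *Suppose that $S$ is supersolvable and that $V$ has a Lagrangian submodule $L$. Then $G$ is an M-group.*

*Proof.* The fact just quoted shows that $\overline G=V\rtimes S$ is an M-group. So it suffices to consider $\chi\in\mathrm{Irr}(G)$ lying over some $\psi\neq1$.

The subgroup $A=L\times\mathbb F_p$ is abelian and normal in $G$. Put $\lambda(v,a)=\psi(a)$ on $A$. The restriction of $\chi$ to $E$ is a multiple of $\theta_\psi=\mathrm{Ind}_A^E\lambda$, so $\chi$ lies over $\lambda$.

The group $S$ fixes $\lambda$, and by (1.1) the stabilizer of $\lambda$ in $E$ is $L^\perp\times\mathbb F_p=A$. Its stabilizer in $G$ is therefore $A\rtimes S$. By the Clifford correspondence, $\chi$ is induced from an irreducible character of $A\rtimes S$. That group is again an M-group, so $\chi$ is monomial. ∎

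Call $(V,\omega)$ *anisotropic* if it has no non-zero totally isotropic submodule.

**Lemma 2.2.** *If $(V,\omega)$ is anisotropic, then $\Theta_\psi$ is primitive. If $S$ acts faithfully on $V$, then $\Theta_\psi$ is faithful.*

*Proof.* Suppose $\Theta_\psi=\mathrm{Ind}_H^G\varphi$. The index $[G:H]$ divides $d$, so it is a power of $p$ and $HE=G$. By the Schur–Zassenhaus theorem, $H\cap E$ has a complement in $H$, and this complement is conjugate to $S$ in $G$. We may thus assume that $S\subset H$.

If the central subgroup $Z$ were not contained in $H$, the induced character would vanish on $Z\setminus\{1\}$. This is not so. Hence $Z\subset H$, and $\varphi$ lies over $\psi$. It follows that
$$H=(W\times\mathbb F_p)\rtimes S$$
for a submodule $W$ of $V$.

The radical $W\cap W^\perp$ is a totally isotropic submodule, so it is zero. Thus $W\times\mathbb F_p$ is itself a Heisenberg group, and $\varphi(1)\ge|W|^{1/2}$. We obtain
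$$|V|^{1/2}=[G:H]\,\varphi(1)\ \geq\ |V|\,|W|^{-1/2}.$$
This forces $W=V$, that is, $H=G$.

For the second assertion, the kernel of $\Theta_\psi$ meets $E$ trivially. It therefore centralizes $E$ and injects into $G/E=S$. Its image acts trivially on $V$, so it is trivial. ∎

## 3. Theorem A modulo Theorem D

Choose $x,y\in\mathbb F_p$ with $x^2+y^2=-1$, and put
$$i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad j=\begin{pmatrix}x&y\\y&-x\end{pmatrix}.$$
Then $i^2=j^2=-1$ and $ij=-ji$. So $i$ and $j$ generate a quaternion group $Q$ of order $8$ in $\mathrm{SL}(2,\mathbb F_p)$. The matrices $1,i,j,ij$ span $M_2(\mathbb F_p)$. Let $U=\mathbb F_p^2$ be the natural module.

Let $M=\mathbb F_p^2$ with the trivial action of $Q$, and put
$$V_1=U\otimes M.$$
Since $Q$ spans $\mathrm{End}(U)$, the submodules of $V_1$ are exactly the spaces $U\otimes M'$, where $M'$ is a subspace of $M$.

Fix a non-square $\varepsilon\in\mathbb F_p^\times$, and define two non-degenerate symmetric forms on $M$:
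$$b^+(m,m')=m_1m_1'-m_2m_2',\qquad b^-(m,m')=m_1m_1'-\varepsilon\, m_2m_2'.$$
The first has the isotropic vector $(1,1)$. The second has no non-zero isotropic vector. Set
$$\omega_1^{\pm}(u\otimes m,\ u'\otimes m')=\det(u,u')\,b^{\pm}(m,m').\tag{3.1}$$
These are $Q$-invariant symplectic forms on $V_1$. A submodule $U\otimes M'$ is totally isotropic for $\omega_1^\pm$ if and only if $M'$ is totally isotropic for $b^\pm$. Hence $(V_1,\omega_1^+)$ has a Lagrangian submodule, while $(V_1,\omega_1^-)$ is anisotropic.

Now let $S=Q^n$ act coordinatewise on $V=V_1^n$. This action is faithful. Let $\omega^\pm$ be the orthogonal sum of $n$ copies of $\omega_1^\pm$. Clearly $(V,\omega^+)$ has a Lagrangian submodule. The $n$ summands are the isotypic components of $V$, so every submodule is the direct sum of its intersections with them. Therefore $(V,\omega^-)$ is anisotropic.

Put
$$G^+=G(\omega^+),\qquad G^-=G(\omega^-).\tag{3.2}$$
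Both groups are solvable of order $8^np^{4n+1}$, and $d=p^{2n}$. Since $S$ is a $2$-group, Lemma 2.1 gives part (b) of Theorem A. Lemma 2.2 gives part (c), and Theorem D gives part (a). ∎

## 4. Comparison of invariant forms

*Proof of Proposition C.* Put $R=\mathrm{End}_S(V)$, and let $*$ be the involution of $R$ given by adjoints with respect to $\omega$. We can write $\omega'(v,w)=\omega(Av,w)$ with $A\in R^\times$ and $A^*=A$. We need $B\in R^\times$ such that
$$B^*B=A,\tag{4.1}$$
for then $\omega'(v,w)=\omega(Bv,Bw)$.

By Maschke's theorem, $R$ is a product of matrix algebras over finite fields, with one factor for each isotypic component of $V$. The involution permutes these factors, and we solve (4.1) on each orbit separately.

*(i) Two factors are interchanged.* The corresponding component of $A$ has the form $(A_1,A_1^*)$. Take $B=(A_1,1)$.

*(ii) A factor $M_m(k)$ is stable and $*$ is non-trivial on its center $k$.* Then $*$ is the adjoint involution of a non-degenerate hermitian form $h$ on $k^m$. The form $h(A\,\cdot\,,\cdot)$ is also hermitian and non-degenerate. Over a finite field any two such forms of the same dimension are isometric. An isometry solves (4.1).

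*(iii) A factor $M_m(k)$ is stable and $*$ is trivial on $k$.* Let $V_0$ be the corresponding isotypic component. Both $\omega$ and $\omega'$ are non-degenerate on $V_0$. Define a form $h$ on $V_0$ by
$$\mathrm{Tr}_{k/\mathbb F_p}\bigl(c\,h(v,w)\bigr)=\omega(cv,w)\qquad(c\in k).$$
It is $k$-bilinear, non-degenerate and $S$-invariant. As a $kS$-module, $V_0$ is a multiple of one absolutely irreducible module, which must therefore be self-dual.

Since $p\nmid|S|$, the Brauer character of that module is a real-valued irreducible ordinary character of $S$. If $S$ is abelian, it is linear with values $\pm1$. If $|S|$ is odd, it is trivial by Burnside's theorem. In either case $S$ acts on $V_0$ by the scalars $\pm1$, so every $\mathbb F_p$-linear automorphism of $V_0$ commutes with $S$. Any two symplectic forms on a vector space are isometric, and this solves (4.1).

Finally, the map
$$(v,a)s\ \longmapsto\ (Bv,a)s\tag{4.2}$$
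is an isomorphism from $G(\omega')$ onto $G(\omega)$. Note that it is the identity on $Z$ and on $S$. ∎

**Lemma 4.3.** *Let $S$ be any group of order prime to $p$, and let $s\in S$. Then $\Theta_\psi(s)$ does not depend on the invariant symplectic form chosen on $V$.*

*Proof.* Let $\omega,\omega'$ be two such forms, with characters $\Theta_\psi,\Theta'_\psi$, and put $C=\langle s\rangle$. The restrictions of these characters to $E(\omega)\rtimes C$ and $E(\omega')\rtimes C$ have trivial determinant on $C$. So they are the extensions given by Lemma 1.2 for the group $C$.

Since $C$ is abelian, (4.2) gives an isomorphism between these two groups which is the identity on $Z$ and on $C$. By the uniqueness in Lemma 1.2, it carries one restriction to the other. Hence $\Theta_\psi(s)=\Theta'_\psi(s)$. ∎

## 5. Proof of Theorem D

We parametrize the classes and characters of $G(\omega)$ without reference to $\omega$. Put
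$$X=\{(v,a,s)\in V\times\mathbb F_p\times S:\ sv=v\}.$$
For $(v,a,s)\in X$, write $[v,a,s]$ for the element $(v,a)s$ of $G(\omega)$. Its two factors commute, and they are its $p$-part and its $p'$-part. By (1.1),
$$[v,a,s]^k=[kv,\,ka,\,s^k]\qquad(k\in\mathbb Z).\tag{5.1}$$

**Lemma 5.2.** *Every element of $G(\omega)$ is conjugate to some $[v,a,s]$. The elements $[v,a,s]$ and $[v',a',s']$ are conjugate if and only if both of the following hold:*

(i) *$v'=tv$ and $s'=tst^{-1}$ for some $t\in S$;*

(ii) *$v\ne0$ or $a=a'$.*

*Proof.* By the Schur–Zassenhaus theorem, the $p'$-part of a given element can be conjugated to some $s\in S$. The $p$-part then lies in $C_E(s)=V^s\times\mathbb F_p$, where $V^s$ is the fixed space of $s$. This proves the first assertion.

Suppose that $te$, with $t\in S$ and $e\in E$, conjugates $[v,a,s]$ to $[v',a',s']$. Comparing $p'$-parts gives $tese^{-1}t^{-1}=s'$. Reducing modulo $E$ gives $tst^{-1}=s'$, so $e$ centralizes $s$. Thus $e=(w,b)$ with $w\in V^s$.

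Conversely, for any $t\in S$ and any $e=(w,b)$ with $w\in V^s$, conjugation by $te$ sends $[v,a,s]$ to
$$[\,tv,\ a+\omega(w,v),\ tst^{-1}].$$

Since $s$ has order prime to $p$, the space $V$ is the orthogonal direct sum of $V^s$ and $(s-1)V$. So $\omega$ is non-degenerate on $V^s$. As $w$ runs over $V^s$, the value $\omega(w,v)$ therefore runs over all of $\mathbb F_p$ if $v\ne0$, and is always zero if $v=0$. The lemma follows. ∎

*Proof of (a).* Neither $X$ nor the relation in Lemma 5.2 involves $\omega$. We thus get a bijection between the classes of $G(\omega)$ and those of $G(\omega')$. By (5.1), it commutes with all power maps.

Match the irreducible characters by means of (1.3). A character of $\overline G$ takes at $[v,a,s]$ its value at $vs$, which does not involve $\omega$. For the other characters we have
$$(\Theta_\psi\beta)([v,a,s])=\begin{cases}\psi(a)\,\Theta_\psi(s)\,\beta(s)&\text{if }v=0,\\[2pt] 0&\text{if }v\ne0.\end{cases}\tag{5.3}$$
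The first line holds because $Z$ acts through $\psi$. The second holds because, for $v\neq 0$, the element $[v,a,s]$ is conjugate to each of its translates by $Z$, while $\psi$ is non-trivial. By Lemma 4.3, the right side of (5.3) is independent of $\omega$.

*Proof of (b).* In characteristic $p$, the normal $p$-subgroup $E$ acts trivially on every simple module. So both Brauer tables are the character table of $S$.

Let $\ell\ne p$ be a prime. The irreducible Brauer characters trivial on $Z$ are those of $\overline G$. For $\psi\ne1$, the reduction $\Theta_\psi^\circ$ of $\Theta_\psi$ modulo $\ell$ remains irreducible on the $\ell'$-group $E$. By the modular form of Gallagher's theorem ([Na], Corollary 8.20), the irreducible Brauer characters over $\psi$ are the distinct products $\Theta_\psi^\circ\beta$, where $\beta$ runs over the irreducible $\ell$-Brauer characters of $S$. By (5.1), the element $[v,a,s]$ is $\ell$-regular exactly when $s$ is. On these elements the values are again given by (5.3), so they are independent of $\omega$.

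*Proof of (c).* Let $e$ be the central idempotent $1-\frac1p\sum_{z\in Z}z$, and put $K=e\,\mathbb QZ\simeq\mathbb Q(\zeta_p)$. Then
$$\mathbb QG\simeq\mathbb Q\overline G\times e\,\mathbb QG.$$
The character $\theta_\psi$ is induced from a linear character with values in $\mathbb Q(\zeta_p)$. Hence $e\,\mathbb QE\simeq M_d(K)$.

The group $S$ acts on this algebra by $K$-automorphisms, which gives a homomorphism $S\to\mathrm{PGL}(d,K)$. As in Lemma 1.2, its obstruction in $H^2(S,K^\times)$ is killed by both $d$ and $|S|$. So it lifts to a homomorphism $r:S\to\mathrm{GL}(d,K)$.

The elements $r(s)^{-1}s$ of $e\,\mathbb QG$ commute with $M_d(K)$. They multiply like the elements of $S$, and they form a basis over $M_d(K)$. Therefore
$$\mathbb QG\simeq\mathbb Q\overline G\times M_d(KS),\tag{5.4}$$
and the right side is independent of $\omega$. ∎

This completes the proofs of Theorems D and A.

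## 6. Artin representations

*Proof of Corollary B.* Let $G^\pm$ be as in (3.2). Fix $\psi\ne1$, and let $R^\pm$ be a representation of $G^\pm$ with character $\Theta_\psi^\pm$.

The fiber product
$$\Gamma=G^+\times_{\overline G}G^-$$
is solvable. By Shafarevich's theorem, every finite solvable group is a Galois group over every number field ([NSW], Theorem 9.6.1). So there is a continuous surjection $\mathrm{Gal}(\overline F/F)\to\Gamma$.

Define $\rho^\pm$ by composing this surjection with the projection onto $G^\pm$ and then with $R^\pm$. Monomiality and primitivity depend only on the image of a representation. So $\rho^+$ is monomial by Lemma 2.1, and $\rho^-$ is primitive by Lemma 2.2.

Let $(g^+,g^-)\in\Gamma$. After conjugating in $\Gamma$, we may assume that $g^\pm=[v,a^\pm,s]$, with the same $v$ and $s$. Then
$$R^\pm(g^\pm)=\psi(a^\pm)\,R^\pm([v,0,s]).$$
By (5.1), (5.3) and Lemma 4.3, the $k$-th powers of $R^+([v,0,s])$ and $R^-([v,0,s])$ have the same trace for every $k$. These two matrices have finite order, so they are conjugate. Hence $R^+(g^+)$ and $R^-(g^-)$ are conjugate in $\mathrm{PGL}(p^{2n},\mathbb C)$. ∎

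## Bibliography

[Bl] D. Blasius, On multiplicities for SL$(n)$, Israel J. Math. **88** (1994), 237–251.

[Br] R. Brauer, Representations of finite groups, in *Lectures on Modern Mathematics*, vol. I, Wiley (1963), 133–175.

[Da1] E. C. Dade, Answer to a question of R. Brauer, J. Algebra **1** (1964), 1–4.

[Da2] E. C. Dade, Monomial characters and normal subgroups, Math. Z. **178** (1981), 401–420.

[Ge] P. Gérardin, Weil representations associated to finite fields, J. Algebra **46** (1977), 54–101.

[Ho] R. Howe, On the character of Weil's representation, Trans. Amer. Math. Soc. **177** (1973), 287–298.

[Is1] I. M. Isaacs, Characters of solvable and symplectic groups, Amer. J. Math. **95** (1973), 594–635.

[Is2] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press (1976).

[Lap] E. Lapid, A note on the global Langlands conjecture, Doc. Math. **3** (1998), 285–296.

[Lar] M. Larsen, On the conjugacy of element-conjugate homomorphisms, Israel J. Math. **88** (1994), 253–277.

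[Lo] M. Loukaki, Hyperbolic modules and cyclic subgroups, J. Algebra **266** (2003), 34–50.

[Ma] S. Mattarei, Character tables and metabelian groups, J. London Math. Soc. (2) **46** (1992), 92–100.

[Na] G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge University Press (1998).

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, second edition, Springer (2008).

[Pa] A. E. Parks, A group-theoretic characterization of M-groups, Proc. Amer. Math. Soc. **94** (1985), 209–212.
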